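\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{On almost perfect linear Lee codes of arbitrary packing radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A linear Lee code of packing radius $r$ in $\Z^n$ is almost perfect if its index exceeds the size of the Lee sphere $S(n,r)$ by one. For $r=2$, such codes have been excluded in all but ten dimensions $n\geq 3$. We settle the existence problem for every radius: an almost perfect linear Lee code exists if and only if $n\leq 2$ or $r=1$. We also prove that, for fixed $r\geq 2$ and large $n$, every linear Lee code of packing radius $r$ has index at least $|S(n,r)|+c_rn^{r-1}$, where $c_r>0$.
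\end{abstract}
\maketitle

\section{Introduction}
The \emph{weight} of a word $x\in\Z^n$ is $|x|=\sum_i|x_i|$, and the \emph{Lee distance} between $x$ and $y$ is $|x-y|$. By a \emph{linear Lee code} we mean a subgroup $C$ of finite index in $\Z^n$. Its \emph{packing radius} is the largest $r$ for which the translates by $C$ of the Lee sphere
\[S(n,r)=\{x\in\Z^n: |x|\leq r\}\]
are pairwise disjoint. This packing has density $|S(n,r)|/[\Z^n:C]$, and we call $[\Z^n:C]-|S(n,r)|$ the \emph{excess} of $C$.

Codes of excess $0$ are \emph{perfect}. Golomb and Welch \cite{GW} constructed them for $n\leq2$ and for $r=1$, and conjectured that $S(n,r)$ does not tile $\Z^n$ in any other case; see the survey \cite{HK}. Leung and Zhou \cite{LZ} proved this for linear codes of radius $2$. In two recent preprints, Chen, Huang and Luo prove the conjecture for linear codes of every radius \cite{CHL1} and then for arbitrary codes \cite{CHL2}.

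The next case is excess $1$. Following Xu and Zhou \cite{XZ}, we call such a code an \emph{almost perfect linear Lee code}, or \emph{APLL} code. They proved that no APLL code of packing radius $2$ exists when $n\equiv0,3,4\pmod 6$ \cite[Theorem 1.1]{XZ}, and conjectured the same for all $n\geq3$. Zhou and Zhou \cite{ZZ} reduced this conjecture to
\[n\in\{11,29,47,56,67,79,104,121,134,191\},\]
and asked about the existence of APLL codes of an arbitrary radius \cite[Question 1.1]{ZZ}. Our main result proves the conjecture and answers the question.

\begin{theorem}\label{th:main}
Let $n$ and $r$ be positive integers. There is an almost perfect linear Lee code of packing radius $r$ in $\Z^n$ if and only if $n\leq 2$ or $r=1$.
\end{theorem}

Xu and Zhou also raised the case where $r=2$ and the excess is any integer which is small relative to $n$ \cite[Section 4]{XZ}. Our second result excludes these codes, again for every radius.

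\begin{theorem}\label{th:gap}
For each $r\geq2$ there are $c_r>0$ and $n_r$ such that every linear Lee code of packing radius $r$ in $\Z^n$ with $n\geq n_r$ has excess at least $c_rn^{r-1}$.
\end{theorem}

For $r=2$, we prove Theorem \ref{th:main} by reducing the group ring equations of \cite{XZ} modulo $2$, whereas \cite{LZ,XZ,ZZ} work modulo $3$ or $5$. For $r\geq3$, and for Theorem \ref{th:gap}, we build on the method of Chen, Huang and Luo. The partition of the coordinate directions by the words in a coset, the relation obtained by adding these words, the division into cases by $2n$ modulo $r+1$, and the use of second moments and of collisions under scalar multiplication all come from \cite{CHL1,CHL2}. Those papers concern tilings, so we prove the versions for packings that we need. We combine them with two further tools. One is the character of order $2$ which an excess of $1$ provides. The other is Fisher's inequality for the designs formed by the words of weight $r+2$ in a coset.

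Section \ref{sec:conditions} collects necessary conditions in the group $\Z^n/C$. Theorems \ref{th:main} and \ref{th:gap} are proved in Sections \ref{sec:main} and \ref{sec:gap}, respectively. Section \ref{sec:concluding} lists what remains open.

\section{Necessary conditions in the quotient group}\label{sec:conditions}
Put $N=2n$, $B_j=S(n,j)$, $W_j=B_j\setminus B_{j-1}$, $V_j=|B_j|$ and $\sigma_j=|W_j|$. These sets are empty for $j<0$. The $N$ elements of $W_1$ are called \emph{directions}. For a word $u$ and a direction $a=\pm e_i$, write $u_a=\pm u_i$, and define
\[\supp u=\{a:u_a>0\},\quad s(u)=|\supp u|,\quad d(u)=|u|-s(u),\quad h(u)=\#\{a:u_a\geq2\}.\]
We call $u$ \emph{light} if $d(u)=0$.

We have $\sum_j\sigma_jt^j=\left(\frac{1+t}{1-t}\right)^n$, and exactly $2^i\binom ni\binom{j-1}{i-1}$ words of $W_j$ satisfy $s(u)=i$. For $j\geq1$ these facts give
\begin{gather}
j\sigma_j=N\sigma_{j-1}+(j-2)\sigma_{j-2},\qquad\text{so that}\quad \sigma_j\geq \tfrac Nj\sigma_{j-1},\label{eq:rec}\\
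\sum_{u\in W_j}d(u)=(j-1)\sigma_{j-1},\qquad \sum_{u\in W_j}d(u)(d(u)-1)=(j-1)(j-2)\sigma_{j-2}.\label{eq:d}
\end{gather}
By adding $a$ or $2a$ to a word $u$ with $u_a\geq0$, we obtain for $j\geq0$
\begin{equation}\label{eq:h}
\sum_{u\in W_j}(N-s(u))=\sum_{v\in W_{j+2}}h(v)=\sum_{v\in W_{j+1}}s(v)=(j+1)\sigma_{j+1}-j\sigma_j.
\end{equation}

Write $u\preceq w$ if $|w|=|u|+|w-u|$, and let $R_j(w)$ be the number of words $u\preceq w$ of weight $j$. The following comparison is taken from \cite{CHL1,CHL2}.

\begin{lemma}\label{le:ratio}
If $|w|=M$ and $0\leq j\leq i\leq M-j$, then $R_j(w)\leq R_i(w)\leq R_j(w)\binom Mi/\binom Mj$.
\end{lemma}
\begin{proof}
Assume that all $w_l\geq0$. The polynomial $R(t)=\sum_jR_jt^j=\prod_l(1+t+\dots+t^{w_l})$ is symmetric and unimodal, because its factors are. This gives the first inequality. For the second it suffices to show that $(M-j)R_j\geq(j+1)R_{j+1}$ when $2j+1\leq M$. The difference is the coefficient of $t^j$ in $MR-(1+t)R'$, which equals
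\[\sum_l\ \sum_{0\leq c<(w_l-1)/2}(w_l-1-2c)\left(b^{(l)}_{j-c}-b^{(l)}_{j-w_l+1+c}\right).\]
Here $b^{(l)}$ is the coefficient sequence of the product without its $l$-th factor. In each difference the first index is the larger one, and the two indices add up to at most $M-w_l$. Hence every term is nonnegative.
\end{proof}

Let $C$ be a linear Lee code of packing radius $r\geq2$ and let $\varphi:\Z^n\to G=\Z^n/C$ be the quotient map. It is injective on $B_r$. The elements of $\varphi(W_r)$ are called \emph{boundary} elements, and those outside $\varphi(B_r)$ are called \emph{holes}. Put $D=\varphi(B_{r-1})$. Define the \emph{overlap} $u\wedge v=\sum_{a\in\supp u\cap\supp v}\min\{u_a,v_a\}$. As $|u-v|=|u|+|v|-2(u\wedge v)$,
\begin{equation}\label{eq:overlap}
2(u\wedge v)\leq|u|+|v|-2r-1\qquad\text{whenever $u\neq v$ and $\varphi(u)=\varphi(v)$}.
\end{equation}

For $g\in G$, let $F(g)=\{u\in W_r\cup W_{r+1}:\varphi(u)=g\}$ and define
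\[m(g)=|F(g)|,\qquad Z(g)=\sum_{u\in F(g)}d(u),\qquad \zeta(g)=\sum_{u\in F(g)}\Big(u-\sum_{a\in\supp u}a\Big).\]
Thus $\zeta(g)$ is a sum of $Z(g)$ directions. By \eqref{eq:overlap}, $F(g)$ is empty for $g\in D$. A boundary element $g$ is \emph{regular} if $g-\varphi(a)$ is a hole for no direction $a$, and \emph{irregular} otherwise. Define integers $m$ and $\rho$ by
\[(r+1)m=N+1+\rho,\qquad 0\leq\rho\leq r.\]
The next lemma is the basic observation of \cite{CHL1}.

\begin{lemma}\label{le:fibre}
For $g\notin D$, the supports of the words in $F(g)$ partition the set of directions $a$ for which $g-\varphi(a)$ is not a hole. If $g$ is regular, then $m(g)\geq m$,
\[Z(g)=\rho+(r+1)(m(g)-m)\qquad\text{and}\qquad m(g)\,g=\varphi(\zeta(g)).\]
\end{lemma}
\begin{proof}
The supports are disjoint by \eqref{eq:overlap}. If $u\in F(g)$ and $a\in\supp u$, then $u-a\in B_r$. Conversely, if $g-\varphi(a)=\varphi(b)$ with $b\in B_r$, then $|b+a|\geq r$ because $g\notin D$. So $|b+a|=|b|+1$, and $b+a$ is a word of $F(g)$ with $a$ in its support. For regular $g$, exactly one word of $F(g)$ has weight $r$. Counting directions gives $(r+1)m(g)-1-Z(g)=N$. The last identity holds because the sum of all directions is $0$.
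\end{proof}

Let $E$ be the set of regular elements with $m(g)=m$, that is, with $Z(g)=\rho$. For a direction $a$, put
\[U_a=\{g\in G: u_a\geq2\text{ for some }u\in F(g)\}\subseteq D+2\varphi(a),\]
and let $P(g)=\#\{a:g\in U_a\}=\sum_{u\in F(g)}h(u)$. Then $P(g)\leq Z(g)$, and \eqref{eq:rec}--\eqref{eq:h} give
\begin{equation}\label{eq:totals}
\sum_{g\in G}Z(g)=r\sigma_r+(r-1)\sigma_{r-1},\qquad \sum_{g\in G}P(g)=N\sigma_{r-1}.
\end{equation}

To bound second moments we refine a count of pairs in \cite{CHL1}. For $2\leq k,k'\leq r+1$, let $\Omega(k,k')$ be the number of quadruples $(u,u',a,a')$ such that $u\neq u'$ lie in a common $F(g)$, $u_a\geq k$ and $u'_{a'}\geq k'$.

\begin{lemma}\label{le:pairs}
Put $i=r+1-k$, $i'=r+1-k'$ and $j=i+i'-r$. If $j<0$, then $\Omega(k,k')\leq\binom{i+i'}{i}N^2$. If $j\geq0$, then
\[\Omega(k,k')\leq\frac{r!\,j!}{i!\,i'!}\left((j+1)(j+2)\sigma_{j+2}-(j+1)^2\sigma_{j+1}\right).\]
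\end{lemma}
\begin{proof}
Fix $a$ and $a'$, which must be distinct, and let $M=i+i'$. To a pair $(u,u')$ we attach $w=(u-ka)-(u'-k'a')$. Since $u$ and $u'$ have disjoint supports and do not both have weight $r$,
\[|w|\in\{M-1,M\},\quad u-ka\preceq w,\quad w_a\geq0\geq w_{a'},\quad \varphi(w)=\varphi(k'a'-ka).\]
Let $\hat w=w$ if $|w|=M$, and $\hat w=(w,1)\in\Z^{n+1}$ otherwise. At most $R_i(\hat w)\leq\binom Mi$ pairs give the same $w$. If $j<0$, then $w\in B_r$ is unique, and the claim follows.

Let $j\geq0$. By Lemma \ref{le:ratio}, $R_i(\hat w)\leq\frac{r!j!}{i!i'!}R_j(\hat w)$. Now $R_j(\hat w)$ counts the words $q\preceq w$ in $W_j\cup W_{j-1}$ with $w-q\in B_r$. Such a $q$ satisfies $q_a\geq0\geq q_{a'}$, and it determines $w$, because $\varphi(w-q)$ is known. Hence $\Omega(k,k')\leq\frac{r!j!}{i!i'!}(\Phi_j+\Phi_{j-1})$, where $\Phi_j$ counts the triples $(q,a,a')$ with $q\in W_j$, $a\neq a'$ and $q_a\geq0\geq q_{a'}$. Passing to $v=q+a-a'$ and using \eqref{eq:d} and \eqref{eq:h}, we get
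\[\Phi_j=\sum_{v\in W_{j+2}}\big(s(v)^2-s(v)+h(v)\big)=(j+1)(j+2)\sigma_{j+2}-(j+1)(2j+1)\sigma_{j+1}+j^2\sigma_j.\]
Therefore $\Phi_j+\Phi_{j-1}$ equals the bracket in the statement minus the nonnegative number $j(j-1)\sigma_j-(j-1)^2\sigma_{j-1}$.
\end{proof}

Next we consider multiplication by $m$, whose kernel we denote by $K=\{g\in G:mg=0\}$. Part (a) below is a crude form of an intersection estimate in \cite{CHL1}.

\begin{lemma}\label{le:translates}
The following statements hold.
\begin{enumerate}[label=(\alph*)]
\item $|D\cap(D+\tau)|\leq2V_{r-2}$ for every nonzero $\tau\in G$.
\item $\sum_{g\in E\cap(E-\alpha)}P(g)\leq4NV_{r-2}$ for every nonzero $\alpha\in K$.
\item If $\rho=r$, then $\sum_{g\in E}P(g)\geq(N-r+1)\sigma_{r-1}-r(\sigma_r-|E|)$.
\item The set $D_a=(E\cap U_a)-2\varphi(a)\subseteq D$ satisfies $mD_a+(2m-1)\varphi(a)\subseteq D$. If $K=0$ and $(2m-1)\varphi(a-a')\neq0$, then $|D_a\cap D_{a'}|\leq2V_{r-2}$.
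\end{enumerate}
\end{lemma}
\begin{proof}
(a). Choose a direction in the support of each nonzero word. Let $y,y'\in B_{r-1}$ with $\varphi(y-y')=\tau$, and let $a$ be the direction chosen for $y-y'$. If $y_a>0$, then $(y-a,y'-a)\in B_{r-2}\times B_r$. This pair determines $(y,y')$, and it is determined by its first entry. Otherwise $y'_a<0$, and we use $(y+a,y'+a)\in B_r\times B_{r-2}$ in the same way.

(b). If $g,g+\alpha\in E$, then $\zeta(g)$ and $\zeta(g+\alpha)$ lie in $B_r$ and have the same image, so they are equal. If moreover $g\in U_a\setminus U_{-a}$, then $\zeta(g)_a>0$, whence $g+\alpha\in U_a$. So the sum is at most $\sum_a(|U_a\cap U_{-a}|+|U_a\cap(U_a-\alpha)|)$. Now apply (a) with $\tau=4\varphi(a)$ and with $\tau=\alpha$.

(c). We have $\sum_{g\notin E}P(g)\leq\sum_{g\in G}Z(g)-r|E|$. Now use \eqref{eq:totals}.

(d). If $g\in E\cap U_a$, then $\zeta(g)-a$ is a sum of $\rho-1$ directions, so $mg-\varphi(a)\in D$. This is the first claim. The second follows from it and (a).
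\end{proof}

For a character $\chi$ of $G$ and a set $X$ of words, write $\chi(X)=\sum_{x\in X}\chi(\varphi(x))$. With $z_i=\chi(\varphi(e_i))$,
\begin{equation}\label{eq:char}
\sum_j\chi(W_j)t^j=(1-t)\sum_j\chi(B_j)t^j=\prod_{i=1}^n\frac{1-t^2}{(1-z_it)(1-z_i^{-1}t)}.
\end{equation}

\begin{lemma}\label{le:APLL}
Let $C$ be an APLL code of packing radius $r\geq2$, with hole $f$.
\begin{enumerate}[label=(\alph*)]
\item $f$ is the only involution of $G$. Hence $G$ has a unique character $\eta$ of order $2$.
\item $\eta(\varphi(e_i))=-1$ for exactly $\lceil n/2\rceil$ indices $i$. Moreover, $|\eta(W_r)|\leq2$ and $\eta(W_r)+\eta(W_{r+1})=0$.
\item There are exactly $N$ irregular elements. If $g$ is irregular or $g=f$, then $(r+1)m(g)=N+Z(g)$.
\item If $r=3$ and $n>1$, then $n$ is even.
\end{enumerate}
\end{lemma}
\begin{proof}
(a). As in \cite{XZ}, $B_r=-B_r$ gives $f=-f$, while $\varphi(u)\neq\varphi(-u)$ for $0\neq u\in B_r$.

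(b). Let $n_1$ be the number of these indices and let $M=n-2n_1$. For $\chi=\eta$ the product in \eqref{eq:char} is $\left(\frac{1+t}{1-t}\right)^M$. So $|\eta(B_r)|$ equals $|S(M,r)|$ if $M\geq0$, and $|S(-M-1,r)|$ if $M<0$. Since $\eta(B_r)=-\eta(f)=\pm1$, we get $M\in\{0,-1\}$. Accordingly $\eta(W_j)=0$ for all $j\geq1$, or $\eta(W_j)=2(-1)^j$ for all $j\geq1$.

(c). The irregular elements are the $f+\varphi(a)$. By Lemma \ref{le:fibre}, the supports in $F(g)$ miss one direction for such an element $g$, and they miss none for $g=f$. All words of $F(f)$ have weight $r+1$. Now count directions.

(d). Suppose that $n$ is odd. Then $4$ divides $|G|=2(n+1)(2n^2+n+3)/3$, so by (a) there is a character $\psi$ with $\psi^2=\eta$. For $\chi=\psi$ the product in \eqref{eq:char} is $\left(\frac{1+t}{1-t}\right)^{M'}\big(\frac{1-t^2}{1+t^2}\big)^{n_1}$ for an integer $M'$. With $\lambda=2M'+1$, this gives
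\[\pm1=\psi(B_3)=\lambda(\lambda^2+5-12n_1)/6.\]
Thus $\lambda\in\{\pm1,\pm3\}$, and each of these values forces $n_1\leq1$. Hence $n=1$.
\end{proof}

The existence part of Theorem \ref{th:main} is elementary.

\begin{example}\label{ex:small}
The following codes are almost perfect.
\begin{enumerate}[label=(\alph*)]
\item For $n=1$, the subgroup $(2r+2)\Z$.
\item For $r=1$, the kernel of the map $\Z^n\to\Z/(2n+2)\Z$ given by $e_i\mapsto i$.
\item For $n=2$, the lattice with basis $(r+1,r)$, $(1-r,r+2)$. Its index is $2r^2+2r+2$. The combination with coefficients $(i,j)\neq(0,0)$ has weight $\max\{|(2r+1)i+3j|,\,|i-(2r+1)j|\}$. The first entry is at least $2r+1$ if $|i|>|j|$ or $i=j$, and the second is at least $2r+1$ otherwise.
\end{enumerate}
\end{example}

\section{Proof of the main result}\label{sec:main}
Throughout this section, $C$ is an APLL code of packing radius $r\geq2$ in $\Z^n$ with $n\geq3$, and $f$ is its hole. We first exclude $r=2$. For $r\geq3$ we bound $n$ from below and then exclude each value of $\rho$.

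\subsection{Case: $r=2$}
In this subsection only, $G$ is written multiplicatively with identity $e$, and subsets are identified with their sums in $\Z[G]$. For $A=\sum a_gg$, put $A^{(t)}=\sum a_gg^t$, $[g]A=a_g$ and $\|A\|^2=\sum a_g^2$.

Let $H$ be the subgroup of order $n^2+n+1$, and write $\varphi(B_1)=T_0+fT_1$ with $T_0,T_1\subseteq H$. Let $\hat T=T_0+T_1$ and $k_i=|T_i|$. By \cite[Section 2]{XZ}, the sets $T_0$ and $T_1$ are inverse-closed, $e\in T_0$, $\{k_0,k_1\}=\{n,n+1\}$ with $k_0$ odd, and
\begin{equation}\label{eq:T}
T_0T_1=H-e,\qquad Q:=T_0^2+T_1^2=2H+2ne-\hat T^{(2)}.
\end{equation}

\begin{theorem}\label{th:r=2}
There is no APLL code of packing radius $2$ for $n\geq3$.
\end{theorem}
\begin{proof}
Let $X=T_0^{(2)}T_1$ and $Y=T_1^{(2)}T_0$. Since $T_i^{(2)}\equiv T_i^2\pmod2$, \eqref{eq:T} gives
\[X\equiv H-T_0\pmod 2,\qquad Y\equiv T_1\pmod2.\]
Hence $\|Y-H\|^2\geq|H|-k_1$. Also $X=H-T_0+2A$, where the coefficients of $A$ are nonnegative integers with sum $(k_0-1)/2$. We estimate $\|X-H\|^2$ from both sides.

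By \eqref{eq:T},
\[\|Y\|^2-\|X\|^2=[e]\left(Q^{(2)}T_0^2-Q\,(T_0^2)^{(2)}\right)=[e](T_0^2\hat T)-[e](T_0^2\hat T^{(4)}).\]
As $C$ has no nonzero word of weight at most $3$, we have $[e]T_0^3=3k_0-2$. Moreover $[e](T_0^2T_1)=k_0-1$ and $[e](T_0^2\hat T^{(4)})\geq[e]T_0^2=k_0$. So $\|Y\|^2-\|X\|^2\leq3k_0-3$. Since $X$ and $Y$ have the same coefficient sum,
\begin{equation}\label{eq:Xlower}
\|X-H\|^2\geq|H|-k_1-3k_0+3=n^2-n+3-2k_0.
\end{equation}

Let $p=[g]X$ be the largest coefficient of $X$, and write $g=x_it_i$ with distinct $x_1,\dots,x_p\in T_0^{(2)}$ and $t_i\in T_1$. For $i<j$, the element $gx_i^{-1}x_j^{-1}=x_i^{-1}t_j=x_j^{-1}t_i$ has coefficient at least $2$ in $X$, so it occurs in $A$. At most $p/2$ of the products $x_ix_j$ equal $e$. The others are distinct, because $\varphi$ is injective on $B_2$ and $|H|$ is odd. Together with $[g]A\geq(p-1)/2$, this gives $\binom p2-\frac p2+\frac{p-1}2\leq\frac{k_0-1}2$, that is,
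\[p(p-1)\leq k_0.\]

Only elements of $T_0$ can have coefficient $0$ in $X$, and an element $g'$ with positive coefficient satisfies $([g']X-1)^2\leq2(p-1)[g']A$. Therefore $\|X-H\|^2\leq k_0+(p-1)(k_0-1)$. Comparing with \eqref{eq:Xlower}, we get $p\geq n-2$ for odd $n$ and $p\geq n-3$ for even $n$. As $p(p-1)\leq k_0$, only $n=3,4,6$ remain. These values are excluded by \cite[Theorem 1.1]{XZ}.
\end{proof}

\subsection{Lower bounds on the dimension}
From now on $r\geq3$. Let $g$ be regular or $g=f$, and let $u_1,\dots,u_k$ be the words of weight $r+1$ in $F(g)$. A \emph{block} is a word $z\in W_{r+2}$ with $\varphi(z)=g$. We say that it \emph{contains} the directions in its support. A direction $a$ is \emph{thin} if $(u_i)_a=1$ for some $i$.

\begin{lemma}\label{le:blocks}
With this notation, the following statements hold.
\begin{enumerate}[label=(\alph*)]
\item A block contains at most one direction of each $\supp u_i$, and no other direction.
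\item If $a\in\supp u_i$, $a'\in\supp u_j$, $i\neq j$, $a'\neq-a$ and $g-\varphi(a+a')\neq f$, then exactly one block contains both $a$ and $a'$.
\item The number of blocks which are not light is at most the number of thin directions.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:overlap}, a block has overlap at most $1$ with each $u_i$ and with each other block, and overlap $0$ with a word of weight $r$ in $F(g)$. With Lemma \ref{le:fibre}, this gives (a) and the uniqueness in (b). It also shows that if $z_a\geq2$, then $a$ is thin and determines $z$, which proves (c).

For the existence in (b), write $g=\varphi(z)$ with $z-a-a'\in B_r$. If $|z|=r+1$, then $\supp z$ contains at most one of $a,a'$. If $|z|=r$, it contains neither. In both cases $|z-a-a'|>r$. So $|z|=r+2$, and $z$ contains $a$ and $a'$.
\end{proof}

\begin{lemma}\label{le:linear}
We have $n\geq r+2$.
\end{lemma}
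\begin{proof}
Take $g=f$. As $f=-f$, we may write $F(f)=\{\pm x_1,\dots,\pm x_\ell\}$, and the blocks are $\pm z_1,\dots,\pm z_\beta$. By Lemma \ref{le:fibre}, after changing signs of coordinates, the sets $\supp x_l$ partition $\{e_1,\dots,e_n\}$. Suppose that $n\leq r+1$. Then no block is light, so $\beta\leq t$, where $t$ is the number of thin directions among the $e_i$.

If $\ell=1$, then each block contains at most two directions, and each pair $e_i,-e_j$ with $i\neq j$ lies in a block. Thus $\binom n2\leq\beta\leq t\leq n$. This forces $n=t=3$, so $x_1=(1,1,1)$, contrary to $r\geq3$.

If $\ell\geq2$, then no $x_l$ is light, so $\beta\leq t\leq n-2$. Let $\epsilon_b\in\{0,\pm1\}^n$ be the column of signs of $z_b$, and put $\Gamma=\sum_{b=1}^\beta\epsilon_b\epsilon_b^{T}$. For $i\neq j$, the entry $\Gamma_{ij}$ is the number of blocks containing $e_i,e_j$ minus the number containing $e_i,-e_j$. By Lemma \ref{le:blocks}, it is $-1$ if $e_i$ and $e_j$ lie in the same $\supp x_l$, and $0$ otherwise. So $\Gamma$ is a direct sum of matrices $\Gamma_l$ of order $s(x_l)$.

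Each $\Gamma_l$ is a nonsingular diagonal matrix minus the all-one matrix, so its rank is at least $s(x_l)-1$. For $e_i\in\supp x_l$, the entry $\Gamma_{ii}$ counts the blocks containing $e_i$, so it is at least $s(x_{l'})$ for every $l'\neq l$. Hence all $\Gamma_l$, except possibly one of largest order, are strictly diagonally dominant and thus nonsingular. It follows that $n-1\leq\operatorname{rank}\Gamma\leq\beta$, a contradiction.
\end{proof}

Put $\mu=(r-1)\sigma_{r-1}/\sigma_r$. By \eqref{eq:rec} and Lemma \ref{le:linear},
\begin{equation}\label{eq:mu}
\mu\leq\frac{r(r-1)}N,\qquad (r+1)\sigma_{r+1}=(N+\mu)\sigma_r,\qquad \sigma_r\geq2^r\binom nr\geq2^{r-1}(r+1)n.
\end{equation}

\begin{lemma}\label{le:fisher}
We have $N\geq r^2-1$, and hence $\mu\leq r/(r+1)$.
\end{lemma}
\begin{proof}
For $r=3$ this follows from Lemma \ref{le:linear}. Let $r\geq4$. We adapt the usual rank proof of Fisher's inequality.

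Fix $b\in W_{r-1}$. The \emph{points} are the $v=N-s(b)$ directions outside $\supp b$. They include at least three pairs of opposite directions, and $v\geq r+5$. The \emph{lines} are the supports of the words $y\in W_{r+2}$ with $\varphi(y)=\varphi(b)$. By \eqref{eq:overlap}, lines consist of points, and two lines share at most one point.

Let $a,a'$ be points with $a'\neq\pm a$ and $\varphi(b-a-a')\neq f$. Write $\varphi(b)=\varphi(y)$ with $y-a-a'\in B_r$. As $|b-a-a'|=r+1$, we have $y\neq b$. So $|y|=r+2$, and $\supp y$ is a line through $a$ and $a'$. At most one pair $\{a,a'\}$ has $\varphi(b-a-a')=f$, and if it exists we add it as an extra line. Now two distinct points lie on exactly one line, unless they are opposite, in which case they lie on none.

Let $\gamma_a$ be the number of lines through $a$. Joining $a$ to two opposite points shows that $\gamma_a\geq2$. If $a$ and $-a$ are both points, then any other point is determined by its lines to $a$ and $-a$. So $\gamma_a\gamma_{-a}\geq v-2>4$, and $(\gamma_a-1)(\gamma_{-a}-1)>1$. The Gram matrix of the points is $J+\operatorname{diag}(\gamma_a-1)-\Pi$, where $J$ is the all-one matrix and $\Pi$ is the adjacency matrix of the opposite pairs. By these inequalities it is positive definite. Hence there are at least $v$ lines.

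Now sum over $b$. The number of extra lines is at most $\sum_{x\in F(f)}\binom{s(x)}2\leq rn$. Passing from $(b,y)$ to $w=y-b$ and using Lemma \ref{le:ratio}, we see that the number of the other lines is
\[\sum_{w\in C\cap W_{2r+1}}R_{r+2}(w)\leq\sum_{w\in C\cap W_{2r+1}}R_{r+1}(w)\leq\sigma_{r+1}.\]
The last step holds because a word is within distance $r$ of at most one codeword. By \eqref{eq:h}, $\sigma_{r+1}+rn\geq(r-\mu)\sigma_r$. With \eqref{eq:mu}, this yields
\[N+\frac{(r+2)r(r-1)}N-r(r+1)\geq-\frac r{2^{r-1}}\geq-\frac12.\]
The left-hand side is convex in $N$. It equals $4-\binom r2\leq-2$ at $N=2r+4$, and $-\frac{r^2-4}{r^2-2}\leq-\frac67$ at $N=r^2-2$. Since $N\geq2r+4$, we conclude that $N>r^2-2$.
\end{proof}

\begin{lemma}\label{le:quadratic}
If $\rho\geq1$, then $m\geq r+2$, that is, $N\geq(r+1)^2+r-\rho$.
\end{lemma}
\begin{proof}
If $E$ were empty, then $Z(g)\geq r+2$ for all regular $g$, and \eqref{eq:totals} would give $(r+2)(\sigma_r-N)<(r+1)\sigma_r$, contrary to \eqref{eq:mu}. So we can apply Lemma \ref{le:blocks} to some $g\in E$, with $k=m-1$. Suppose that $k\leq r$. Since $(r+1)k=N+\rho-r\geq r^2-r$, we have $k\in\{r-1,r\}$. If $r=3$, then $N=4k\geq10$ by Lemmas \ref{le:APLL}(d) and \ref{le:linear}. Thus $k\geq3$ in all cases.

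Let $s_i=s(u_i)$ with $s_1\geq\dots\geq s_k$. Then $v:=\sum s_i\geq(r+1)k-r$, so $s_1\geq r$. Let $t$ be the number of thin directions. No block is light, so there are at most $t$ blocks. Among the pairs $(a,a')$ with $a\in\supp u_1$ and $a'\in\bigcup_{j\geq2}\supp u_j$, at most $s_1+1$ fail to lie in a block. A block contains at most $k-1$ of them. Therefore
\begin{equation}\label{eq:paircount}
s_1(v-s_1-1)-1\leq(k-1)t.
\end{equation}

First suppose that $u_1$ and $u_2$ are light. The pairs with $j=2$ alone need $r(r+1)-1$ blocks. A word $u_i$ which is not light has at most $r-1$ thin directions, so all $u_i$ must be light. Then \eqref{eq:paircount} reads $(r+1)(k-1)(r+1-k)\leq r+2$, which is false.

Otherwise, either $s_1=r+1$ and $t\leq v-k+1$, or $s_1=r$ and $t\leq v-k$. Then \eqref{eq:paircount} gives, respectively,
\[(r+2-k)v\leq r^2+3r+3-(k-1)^2\quad\text{or}\quad(r+1-k)v\leq r^2+r+1-k(k-1).\]
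For $k=r$ these imply $2r^2\leq5r+2$ or $r^2\leq2r+1$, both false for $r\geq3$. For $k=r-1$ we have $r\geq4$, and they imply $3(r^2-r-1)\leq7r-1$ or $2(r^2-r-1)\leq4r-1$, which are also false.
\end{proof}

\subsection{Case: $\rho=0$}
\begin{theorem}\label{th:rho=0}
There is no APLL code with $n\geq3$, $r\geq3$ and $\rho=0$.
\end{theorem}
\begin{proof}
As $(r+1)m=N+1$, the integer $m$ is odd and $r\geq4$ is even. Call $g$ \emph{odd} if $\eta(g)=-1$. Every $g\in E$ satisfies $mg=0$, so it is not odd. Thus $m(g)\geq m+1$ for regular odd $g$, while $m(g)\geq m$ for irregular $g$ by Lemma \ref{le:APLL}(c). Summing $m(g)$ over the odd boundary elements and using Lemma \ref{le:APLL}(b), we obtain
\[\frac{\sigma_r+\sigma_{r+1}}2\geq(m+1)\left(\frac{\sigma_r}2-1\right)-N.\]
By \eqref{eq:mu}, this means $(1-\mu)\sigma_r\leq2(r+2)(N+1)$. Lemma \ref{le:fisher} gives $1-\mu\geq\frac1{r+1}$ and $(r+1)(r+2)\leq2N$. Hence $N^4/24\leq\sigma_4\leq\sigma_r\leq4N(N+1)$, which is false because $N\geq15$.
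\end{proof}

\subsection{Case: $1\leq\rho\leq r-1$}
Here and in the next subsection $N\geq(r+1)^2$, so $(r-2)/N\leq1/12$.

\begin{theorem}\label{th:middle}
There is no APLL code with $n\geq3$, $r\geq3$ and $1\leq\rho\leq r-1$.
\end{theorem}
\begin{proof}
By Lemmas \ref{le:APLL}(d) and \ref{le:quadratic}, $r\geq4$ and $N\geq(r+1)^2+1$. We have
\[\sum_{g\in G}Z(g)^2=\sum_{u\in W_r\cup W_{r+1}}d(u)^2+\sum_{k,k'}\Omega(k,k').\]
By \eqref{eq:d}, the first sum on the right is $r\sigma_r+(r^2-1)\sigma_{r-1}+(r-1)(r-2)\sigma_{r-2}$. Let $\Omega_\ell$ be the sum of the $\Omega(k,k')$ with $k+k'=\ell+4$. Lemma \ref{le:pairs} gives
\begin{align*}
\Omega_0&\leq r^2\sigma_r-r(r-1)\sigma_{r-1},\\
\Omega_1&\leq2r(r-1)\sigma_{r-1}-2r(r-2)\sigma_{r-2},\\
\Omega_2&\leq\big(2r(r-2)+r(r-1)\big)\sigma_{r-2}.
\end{align*}
For $3\leq\ell\leq r-2$, each of the $\ell+1$ terms of $\Omega_\ell$ is at most
\[\frac{r!\,(r-\ell)!}{i!\,i'!}\sigma_{r-\ell}\leq\frac{r!\,(r-2)!}{i!\,i'!\,N^{\ell-2}}\sigma_{r-2}\leq r(r-1)\left(\frac{r-2}N\right)^{\ell-2}\sigma_{r-2},\]
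by \eqref{eq:rec}. Since $\sum_{\ell\geq3}(\ell+1)12^{2-\ell}<\frac12$, these terms add up to at most $\frac12r(r-1)\sigma_{r-2}$. They are absent for $r=4$. The terms with $\ell>r-2$ add up to at most $(2^r-1)N^2\leq30\sigma_{r-2}$. Indeed, this is an equality for $r=4$, and for $r\geq5$ we have $2^rN^2/\sigma_{r-2}\leq32\prod_{i=3}^{r-2}(2i/N)<30$. Altogether,
\begin{equation}\label{eq:second}
\sum_{g\in G}Z(g)^2\leq r(r+1)\sigma_r+(2r+1)(r-1)\sigma_{r-1}+\kappa\sigma_{r-2},
\end{equation}
where $\kappa=48$ for $r=4$ and $\kappa=\frac12(r-1)(5r-4)+30$ for $r\geq5$.

The product $(Z(g)-\rho)(Z(g)-\rho-r-1)$ is nonnegative for regular $g$. For irregular $g$ and for $g=f$ it is at least $-r$, because then $Z(g)\equiv\rho+1\pmod{r+1}$. We sum it over these $\sigma_r+1$ elements. By \eqref{eq:totals} and \eqref{eq:second},
\begin{align*}
\rho(r-1-\rho)\sigma_r+(2\rho-r)(r-1)\sigma_{r-1}&\leq\kappa\sigma_{r-2}+r(N+1)+\rho(\rho+r+1)\\
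&\leq\kappa\sigma_{r-2}+2rN\leq(\kappa+1)\sigma_{r-2}.
\end{align*}
The left-hand side is concave in $\rho$. It is at least $3(r-2)\sigma_{r-1}$ at $\rho=r-1$, and also at $\rho=1$, since $\sigma_r\geq(r+2)\sigma_{r-1}$. Therefore \eqref{eq:rec} yields
\[\frac{3(r-2)N}{r-1}\leq\kappa+1.\]
For $r=4$ this implies $52\leq49$. For $r\geq5$ the left-hand side is at least $3r^2+3r-8$, which exceeds $\kappa+1$ by $(r^2+15r-82)/2>0$. This is a contradiction.
\end{proof}

\subsection{Case: $\rho=r$}
\begin{theorem}\label{th:rho=r}
There is no APLL code with $n\geq3$, $r\geq3$ and $\rho=r$.
\end{theorem}
\begin{proof}
Now $N$ is an even multiple of $r+1$, and $N\geq(r+1)^2$. By \eqref{eq:rec} and a geometric series,
\begin{equation}\label{eq:V}
V_{r-2}\leq\frac{12}{11}\sigma_{r-2}\leq\frac{12(r-1)}{11N}\sigma_{r-1}.
\end{equation}
Let $\Delta=\sigma_r-|E|$. By \eqref{eq:totals}, the sum of $Z(g)-r$ over the boundary is at most $(r-1)\sigma_{r-1}$. It is at least $(r+1)(\Delta-N)-rN$. Since $(2r+1)N\leq N^2/2\leq\sigma_{r-1}$, we get $\Delta\leq\frac r{r+1}\sigma_{r-1}$. Lemma \ref{le:translates}(c) then gives
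\begin{equation}\label{eq:I}
I:=\sum_{g\in E}P(g)\geq\left(N-2r+2-\frac1{r+1}\right)\sigma_{r-1}.
\end{equation}

\textbf{Claim.} $K=0$.

Suppose that $0\neq\alpha\in K$. At most $|G\setminus E|=\sigma_{r-1}+\Delta+V_{r-2}+1$ elements $g\in E$ have $g+\alpha\notin E$, and $P\leq r$ on $E$. By Lemma \ref{le:translates}(b),
\[I\leq r(\sigma_{r-1}+\Delta+V_{r-2}+1)+4NV_{r-2}.\]
From \eqref{eq:V} and $N\leq\sigma_{r-1}$ we get $r(V_{r-2}+1)\leq\frac{12r^2}{11N}\sigma_{r-1}\leq\frac{12}{11}\sigma_{r-1}$. With \eqref{eq:V} and \eqref{eq:I}, it follows that
\[N\leq\frac{92r-69}{11}+\frac2{r+1}.\]
The right-hand side is less than $20$ for $r=3$, less than $30$ for $r=4$, and less than $(r+1)^2$ for $r\geq5$. This leaves only $r=3$ and $N=16$. But then $m=5$ is coprime to $|G|=834$. The claim is proved.
\medskip

Let $a,a'$ be directions with $\eta(\varphi(a))\neq\eta(\varphi(a'))$. As $2m-1$ is odd, $(2m-1)\varphi(a-a')\neq0$. By Lemma \ref{le:translates}(d),
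\[|D_a|+|D_{a'}|\leq V_{r-1}+2V_{r-2}=\sigma_{r-1}+3V_{r-2}.\]
Let $\delta=0$ for even $n$ and $\delta=1$ for odd $n$. By Lemma \ref{le:APLL}(b), all but $2\delta$ directions can be arranged in $n-\delta$ such pairs. Hence
\[I=\sum_a|D_a|\leq(n+\delta)\sigma_{r-1}+3nV_{r-2}.\]
By \eqref{eq:V} and \eqref{eq:I},
\[\frac{(r+1)^2}2\leq n\leq\frac{40(r-1)}{11}+\frac1{r+1}+\delta.\]
This is false for $r\geq4$. It is false for $r=3$ too, because then $\delta=0$ by Lemma \ref{le:APLL}(d).
\end{proof}

Theorem \ref{th:main} follows from Example \ref{ex:small} and Theorems \ref{th:r=2}, \ref{th:rho=0}, \ref{th:middle} and \ref{th:rho=r}.

\section{Codes of larger excess}\label{sec:gap}
For a general excess the character $\eta$ need not exist. When $n$ is large, Lemmas \ref{le:fibre}--\ref{le:translates} are enough.

\begin{proof}[Proof of Theorem \ref{th:gap}]
Fix $r\geq2$, and suppose that there is a sequence of codes with $n\to\infty$ and excess $o(n^{r-1})$. We may assume that $\rho$ is constant along it. We have $V_j\sim\sigma_j\sim N^j/j!$ and $|G|\sim\sigma_r$. Each hole accounts for at most $N$ irregular elements. So \emph{almost all} elements of $G$, meaning all but $o(|G|)$, are regular. By \eqref{eq:totals}, both $\sum_gZ(g)$ and $\sum_gP(g)$ are $(r+o(1))|G|$. Regular elements outside $E$ have $Z(g)\geq\rho+r+1$, so
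\begin{equation}\label{eq:Ebig}
|E|\geq\left(\frac{\rho+1}{r+1}-o(1)\right)|G|.
\end{equation}
By \eqref{eq:d} and Lemma \ref{le:pairs},
\begin{equation}\label{eq:P2}
\sum_{g\in G}P(g)^2\leq\sum_{u\in W_r\cup W_{r+1}}d(u)^2+\Omega(2,2)\leq(r^2+r+o(1))|G|.
\end{equation}
If $\rho\geq1$, then $P\geq1$ on $E$, and Lemma \ref{le:translates}(b) gives
\begin{equation}\label{eq:collision}
|E\cap(E-\alpha)|=O(n^{r-1})\qquad\text{for }0\neq\alpha\in K.
\end{equation}

\textbf{Case $1\leq\rho\leq r-1$.} The Cauchy--Schwarz inequality over the cosets of $K$ gives $\sum_{\alpha\in K}|E\cap(E-\alpha)|\geq|K||E|^2/|G|$. By \eqref{eq:Ebig} and \eqref{eq:collision}, $|K|$ is bounded. But $mE\subseteq D$, so $|E|\leq|K|V_{r-1}$, which contradicts \eqref{eq:Ebig}.
\medskip

\textbf{Case $\rho=0$.} Since $P\leq Z$ and their sums differ by $o(|G|)$, for almost all $g$ we have $P(g)=Z(g)\equiv0\pmod{r+1}$. By \eqref{eq:P2}, $\sum_gP(g)(P(g)-r-1)\leq o(|G|)$. Hence almost all $g$ satisfy $P(g)=Z(g)\in\{0,r+1\}$. By Lemma \ref{le:translates}(a), almost all $g$ lie in no set $U_a\cap U_{-a}$.

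Suppose that a regular $g\in K$ has these properties and $P(g)=r+1$. Then $\zeta(g)$ is a light word of weight $r+1$ with image $(m+1)g=g$. So it lies in $F(g)$. It shares a direction with a word of $F(g)$ which is not light, contrary to Lemma \ref{le:fibre}. Thus $P$ vanishes on all but $o(|G|)$ elements of $K$. By \eqref{eq:P2} and the Cauchy--Schwarz inequality, $\sum_{g\in K}P(g)=o(|G|)$.

On the other hand, $E\subseteq K$, so the index of $K$ is bounded. For every character $\chi$ and $1\leq j\leq r$ we have $\chi(W_j)=\chi(W_1)^j/j!+O(n^{j-1})$. If $\chi$ is nontrivial, then $|\chi(W_r)|\leq|G|-\sigma_r=O(n^{r-1})$. Hence $\chi(W_1)=o(n)$ and $\chi(W_{r-1})=o(n^{r-1})$. So $\varphi(W_{r-1})$ is asymptotically equidistributed among the cosets of $K$, and
\[\sum_{g\in K}P(g)=\#\{(a,y)\in W_1\times W_{r-1}:\varphi(2a+y)\in K\}+O(n^{r-1})=(r+o(1))|K|.\]
This is a contradiction.
\medskip

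\textbf{Case $\rho=r$.} Now $|E|\sim|G|$, so $K=0$ for large $n$ by \eqref{eq:collision}. By Lemma \ref{le:translates}(c),
\begin{equation}\label{eq:Dsum}
\sum_a|D_a|=\sum_{g\in E}P(g)\sim N|D|\sim r|G|.
\end{equation}
Thus $|D_a|\geq\frac23|D|$ for all but $o(n)$ directions. By Lemma \ref{le:translates}(d), $(2m-1)\varphi(a)$ is the same for all these directions. All but $o(n^r)$ words of $W_r$ are sums of $r$ of them. So the endomorphism $g\mapsto(2m-1)g$ is constant on more than half of $G$, and hence it is zero. In particular $|G|$ is odd.

Choose a direction $a_0$ with $|D_{a_0}|\sim|D|$ and put $D'=mD_{a_0}$. Then $|D'|\sim|D|$, and $D'\subseteq D$ by Lemma \ref{le:translates}(d). Moreover $2g\in D$ for every $g\in D'$. We have $\varphi(y-a)\in D'$ for all but $o(n^{r-1})$ pairs $(y,a)\in W_{r-2}\times W_1$. Doubling is injective on $G$, and $V_{r-3}=o(\sigma_{r-2})$. Therefore there is a set $L$ of $(1-o(1))\sigma_{r-2}$ elements $g=2\varphi(y)\notin\varphi(B_{r-3})$, each of which satisfies $g-2\varphi(a)\in D$ for $(1-o(1))N$ directions $a$.

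For such $g$ and $a$, write $g=\varphi(u)$ with $u-2a\in B_{r-1}$. If $g=\varphi(b)$ with $b\in W_{r-2}\cup W_{r-1}$, then $u=b$ by \eqref{eq:overlap}, so $a\in\supp b$. This allows fewer than $r$ directions. Hence $L\cap D=\emptyset$. For $r=2$ this is already a contradiction, because $L=\{0\}$.

For $r\geq3$ it follows that $u\in F(g)$ and $u_a\geq2$. So $P(g)\geq(1-o(1))N$ on $L$, and in particular $L\cap E=\emptyset$. By \eqref{eq:Dsum} and the Cauchy--Schwarz inequality on $E$,
\[\sum_{g\in G}P(g)^2\geq(1-o(1))\left(r^2|G|+N^2\sigma_{r-2}\right)=\big(r^2+r(r-1)-o(1)\big)|G|.\]
This contradicts \eqref{eq:P2}.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}
Theorem \ref{th:main} and the main theorem of \cite{CHL1} show that every linear Lee code with $n\geq3$ and $r\geq2$ has excess at least $2$. This value occurs: the kernel of the map $\Z^3\to\Z/27\Z$ sending $e_1,e_2,e_3$ to $1,5,8$ has packing radius $2$, and $|S(3,2)|=25$. By \cite{CHL1}, one may also take $n_r=3$ in Theorem \ref{th:gap} after decreasing $c_r$. Our proof of that theorem is not uniform in $r$, so it leaves the following problem open.

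\begin{problem}
Show that, for each $\epsilon$, only finitely many pairs $(n,r)$ with $n\geq3$ and $r\geq2$ admit a linear Lee code of excess $\epsilon$.
\end{problem}

In terms of density, Theorem \ref{th:gap} gives an upper bound $1-c'_r/n$ with $c'_r>0$. For $r=2$, the codes in \cite{CM} have density tending to $\frac12$, and we do not know whether the exponent $r-1$ is optimal. Our method stops at this exponent, because with more holes there need not be any regular element.

\begin{problem}
For fixed $r\geq2$, is the density of linear Lee codes of packing radius $r$ bounded away from $1$ as $n\to\infty$?
\end{problem}

\end{document}
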